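\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Nonexistence at the resonant masses]{Nonexistence at the resonant masses for the mean field equation in doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the boundary value problem
$$-\Delta u=\rho\,\frac{e^u}{\int_\Omega e^u}\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
in a smooth bounded domain $\Omega\subset\R^2$. By a theorem of Chen and Lin, if $\Omega$ is not simply connected there is a solution for every positive $\rho\notin8\pi\N$. We show that none of the excluded values can be recovered: in a disc with a small, slightly off-centre hole, the problem is solvable if and only if $\rho\notin 8\pi\N$. Moreover, every doubly connected domain is a $C^\infty$ limit of domains in which there is no solution with $\rho=8\pi k$ for any large integer $k$.
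\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\rho>0$. This paper deals with the solvability of the mean field equation
\begin{equation}\label{mf}
\left\{\begin{aligned}&-\Delta u=\rho\,\frac{e^u}{\int_\Omega e^u}&&\hbox{in }\Omega,\\ &u=0&&\hbox{on }\partial\Omega,\end{aligned}\right.
\end{equation}
at the \emph{resonant masses} $\rho=8\pi k$, $k\in\N=\{1,2,\ldots\}$. Problem \eqref{mf} describes the equilibrium states of a gas of identical point vortices at negative temperature (\cite{clmp}). Its solutions are those of the Liouville equation $-\Delta u=\lambda e^u$ with $\lambda\int_\Omega e^u=\rho$.

The resonant masses are the only values at which compactness can fail. Along an unbounded sequence of solutions with bounded mass, $\rho\to8\pi k$ for some $k$ and $\lambda e^u$ concentrates at $k$ points, which form a critical point of the Kirchhoff--Routh function (\cite{breme}, \cite{mawe}, \cite{nasu}). Conversely, stable critical points generate such sequences (\cite{dkm}, \cite{egp}), and they exist for every $k$ if $\Omega$ is not simply connected (\cite{dkm}). Critical points in domains with a small hole have recently been studied in \cite{ggly}.

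Away from resonance, a hole is enough for existence. For $\rho<8\pi$ a solution is found by minimization in any domain, and domains with holes were treated in \cite{djlw} for $8\pi<\rho<16\pi$. Chen and Lin (\cite{cl2}) computed the Leray--Schauder degree and deduced the following result:
\begin{equation}\label{CL}
\hbox{\emph{if $\Omega$ is not simply connected, then \eqref{mf} is solvable for every $\rho\notin8\pi\N$.}}
\end{equation}
See \cite{ahwz} for recent extensions, again for nonresonant parameters.

Much less is known at resonance. In a round annulus there is a radial solution for every $\rho>0$ (see \cite{clmp}, \cite{nasu2}). For $\rho=8\pi$, a necessary and sufficient condition for solvability was given in \cite{ccl} for simply connected domains and by Bartolucci and Lin (\cite{bl}) in general. That work rests on uniqueness for $\rho\le8\pi$, a tool which is not available for larger masses. For $k\geq2$ there are sufficient conditions for existence (\cite{abl}, \cite{cl1}, \cite{cl2}) when $e^u$ is multiplied by a weight whose logarithm has a suitably nonzero Laplacian. They do not apply to \eqref{mf}. As far as we know, it has remained open whether \eqref{CL} extends to $\rho=8\pi k$ for even one $k\ge2$, and no multiply connected domain was known in which \eqref{mf} has no solution for some $\rho>8\pi$.

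Our aim is to answer this question. The answer is negative for every $k$, and a single domain serves for all of them.

\begin{theorem}\label{th1}
Let $p\in\R^2$ with $0<|p|<\frac1{10}$. There exists $r_0>0$ such that, for $0<r<r_0$, problem \eqref{mf} in the domain
$$\Omega=B_1(0)\setminus\overline{B_r(p)}$$
has a solution if and only if $\rho\notin8\pi\N$.
\end{theorem}

The ``if'' part is \eqref{CL}, and the case $\rho=8\pi$ follows from \cite{bl}. What is new is nonexistence for all $k\geq2$. The next theorem shows that, for large $k$, this does not depend on the hole being small.

\begin{theorem}\label{th2}
Let $\Omega_0$ be a smooth bounded doubly connected domain. There are smooth embeddings $\Phi:\overline{\Omega_0}\to\R^2$, conformal in $\Omega_0$ and arbitrarily close to the identity in $C^\infty(\overline{\Omega_0})$, such that for every sufficiently large $k$ problem \eqref{mf} in $\Omega=\Phi(\Omega_0)$ has no solution with $\rho=8\pi k$.
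\end{theorem}

Theorem \ref{th2} applies in particular to round annuli, so solvability for all $\rho$ is destroyed by arbitrarily small smooth perturbations. In the domains of Theorem \ref{th1}, the solutions given by \eqref{CL} must blow up whenever $\rho$ approaches $8\pi k$, from either side. Also, since the mass is continuous along branches, the solution set of the Liouville equation in these domains has infinitely many connected components. We make no claim about domains with two or more holes.

One step of the proof resembles an argument of D'Aprile (\cite[Section 3.3]{da}), who used it to obtain compactness in a max-min scheme for the Liouville equation with singular sources. Suppose that $k$ blow-up points $\xi_j$ gather around a source $p$ of flux $4\pi\alpha$. Testing their balance equations with the dilation $\xi_j-p$ gives the counting identity
\begin{equation}\label{count}k(k-1)=\alpha k.\end{equation}
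Hence the collapse can occur only at the integer weight $\alpha=k-1$, where regular $k$-gons centred at $p$ are in balance. In \cite{da} these weights are excluded by assumption.

We use an analogous identity in the opposite direction. A hole acts as a source whose weight is chosen by the solution, and the continuous form of \eqref{count} says that the mass $8\pi k$ drives this weight towards the excluded value $k-1$. Quantitatively, the identity forces $u$ to grow at a rate proportional to $k$ away from the boundary, for every solution and uniformly in $k$. The problem then reduces to a relation in $SU(2)$. The developing map of $u$ sends the two boundary curves to very short curves on the sphere. Each of them fails to close by an amount measured by an oscillatory integral, and at resonance the two integrals must have almost the same size. An off-centre hole makes one of them much larger than the other.

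The holomorphic function $V$ below is classical and was used for this problem in \cite{nasu}. Monodromy has been used to prove nonexistence for singular Liouville equations on closed surfaces, for instance in \cite{lw}, \cite{mp}. That polygonal blow-up at an integer source imposes vanishing conditions on the data is also known, see \cite{wz}.

Section 2 derives the dilation identity and the relation between the two boundary integrals in a general doubly connected domain. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4. Appendix A contains the estimates for the Green's function.

\begin{remark}
The letters $C$ and $\gamma$ stand for positive constants that may change at each occurrence. They are absolute in Section 3 and depend on $\Omega$ in Section 4. They never depend on $k$ or on the solution.
\end{remark}

\section{The reduced problem}

Let $\Omega$ be doubly connected. We write $s=x+iy$ and set
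$$S=\{-L<x<0\},\qquad \Sigma=S/2\pi i\mathbb Z,\qquad d(s)=\min\{-x,\,x+L\}.$$
For a suitable $L>0$ there is a conformal map $F:\Sigma\to\Omega$, which extends to a diffeomorphism of the closures. We put
$$\omega=F',\qquad B=\frac{\omega'}{\omega},\qquad \ell=\hbox{length of }\partial\Omega .$$
The symbol $\av{f}$ denotes the mean of $f$ over a circle $x=\,$const. The indices $+$ and $-$ refer to the boundary components $x=0$ and $x=-L$, respectively.

Let $u$ solve \eqref{mf} and let $\lambda=\rho/\int_\Omega e^u$. We still write $u$ for $u\circ F$. Then $u$ is positive in $\Sigma$, smooth up to the boundary, and
\begin{equation}\label{cyl}
-\Delta u=\mu:=\lambda|\omega|^2e^u\ \hbox{ in }\Sigma,\qquad u=0\ \hbox{ on }\partial\Sigma,\qquad\int_\Sigma\mu=\rho .
\end{equation}
On $\partial\Sigma$ we set $\beta=-\frac14u_x$. By the divergence theorem,
\begin{equation}\label{flux}\av\beta_+-\av\beta_-=\frac{\rho}{8\pi}.\end{equation}

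By Liouville's formula (see \cite{cw}), $\mu=8|g'|^2/(1+|g|^2)^2$ for a locally univalent meromorphic function $g$ on $S$, which is unique up to rotations of the sphere. Let $c=\sqrt{\lambda/8}$ and $h=(c\,\omega/g')^{1/2}(1,g)$. Then $h:S\to\C^2$ is holomorphic and
\begin{equation}\label{h}
|h|^2=e^{-u/2}\le1,\qquad\det(h,h')=c\,\omega,\qquad h(s+2\pi i)=Mh(s)
\end{equation}
for a constant matrix $M\in SU(2)$. Differentiating the determinant, we find that $h''-Bh'$ is parallel to $h$, that is,
\begin{equation}\label{ode}h''=Bh'+Vh\end{equation}
with $V$ holomorphic. Taking the Hermitian product $(\cdot\,|\,\cdot)$ with $h$ gives
$$V=e^{u/2}(\partial_s^2-B\partial_s)e^{-u/2}=\tfrac14u_s^2-\tfrac12u_{ss}+\tfrac12Bu_s .$$
So $V$ is periodic and smooth up to the boundary, and by \eqref{ode} $h$ is smooth up to the boundary too. On $\partial\Sigma$ we have $u_s=-2\beta$ and $4u_{ss}=-\mu+8i\beta_y$, whence
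\begin{equation}\label{Vb}
V=\beta^2-B\beta+\tfrac18\mu-i\beta_y\quad\hbox{ on }\partial\Sigma .
\end{equation}

The translation in $x$ is the dilation about the hole. The corresponding identity reads as follows.

\begin{lemma}\label{dil}
The number $E=\re\av V$ does not depend on $x$. On each boundary circle,
\begin{equation}\label{E}
E=\big\langle(\beta-\tfrac12\re B)^2+\tfrac18\mu\big\rangle_\pm-\tfrac14\av{(\re B)^2}_\pm .
\end{equation}
Consequently $E\geq\big(\frac{\rho}{16\pi}\big)^2-\frac14\max_\pm\av{(\re B)^2}_\pm$.
\end{lemma}

\begin{proof}
The means of the holomorphic functions $V$ and $B$ are independent of $x$, and \eqref{E} follows from \eqref{Vb}. By \eqref{flux}, the means of $\beta-\frac12\re B$ on the two boundary circles differ by $\rho/8\pi$. One of them therefore has modulus at least $\rho/16\pi$, and we apply the Cauchy--Schwarz inequality on that circle.
\end{proof}

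To see the link with \cite{da}, take $B=1$, neglect $\mu$ on the boundary, and let $\beta=-\alpha/2$ on the inner circle and $\beta=k-\alpha/2$ on the outer one. Then the equality of the two expressions in \eqref{E} is exactly \eqref{count}.

We next pass from $h$ to a moving frame in $\R^3$. For $h\in\C^2\setminus\{0\}$ define $Jh=(-\bar h_2,\bar h_1)$ and
$$q=\big(h_1^2-h_2^2,\ i(h_1^2+h_2^2),\ -2h_1h_2\big),\qquad n=\frac{\big(2\re\bar h_1h_2,\ 2\im\bar h_1h_2,\ |h_1|^2-|h_2|^2\big)}{|h|^2}.$$
The map $J$ commutes with $SU(2)$, and $q$, $n$ are equivariant under the covering $SU(2)\to SO(3)$. It is therefore enough to check the following facts when $h_2=0$.
\begin{itemize}
\item The vectors $\re q$, $\im q$, $n$ are mutually orthogonal, of lengths $|h|^2$, $|h|^2$, $1$.
\item If $e,e'$ are unit vectors, then $|(Je\,|\,e')|=|\det(e,e')|=\frac12|n(e)-n(e')|$.
\item If $\dot h=\zeta_1h+\zeta_2Jh$, then $\dot q=2\zeta_1q-2\zeta_2|h|^2n$ and $\dot n=2|h|^{-2}\re(\bar\zeta_2q)$.
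\end{itemize}
Let $R\in SO(3)$ be the image of $M$, and write
$$M=\begin{pmatrix}m_0+im_3&m_2+im_1\\-m_2+im_1&m_0-im_3\end{pmatrix},\qquad m=(m_1,m_2,m_3)\in\R^3.$$
For every unit vector $e\in\C^2$ we have
\begin{equation}\label{quat}
(Me\,|\,e)=m_0+i\,m\cdot n(e),\qquad|Rn(e)-n(e)|=2|m\times n(e)|,\qquad\|R-I\|=2|m| .
\end{equation}

From now on $q$ and $n$ are evaluated at $h(s)$. Thus $q$ is holomorphic, $|q|=\sqrt2\,e^{-u/2}$, and both $q$ and $n$ are multiplied by $R$ when $s$ is increased by $2\pi i$. By \eqref{h}, $h'=-\frac12u_sh+c\,\omega e^{u/2}Jh$. Hence
\begin{equation}\label{qprime}q'=-u_s\,q-2c\,\omega\,n\quad\hbox{ in }\overline S,\end{equation}
\begin{equation}\label{bdry}h_y=i\beta h+ic\,\omega Jh,\qquad n_y=2c\im(\bar\omega q)\quad\hbox{ on }\partial S .\end{equation}
The two boundary integrals mentioned in the introduction are the vectors
$$I_+=\im\int_{-\pi}^{\pi}(\bar\omega q)(iy)\,dy,\qquad I_-=\im\int_{-\pi}^{\pi}(\bar\omega q)(-L+iy)\,dy .$$
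The next proposition is the only place where we use that $\rho/8\pi$ is an integer.

\begin{proposition}\label{res}
Let $\rho\in8\pi\N$. Fix a real point $s_1\in(-L,0)$ and $0<\eta\le\min\{1,d(s_1)\}$, and set
$$\e=\frac{2+|s_1|}{\eta\,|\omega(s_1)|}\,\max_{|s-s_1|\le\eta}e^{-u(s)/4}.$$
If $12\ell\e\le1$, then
$$c\le4\e,\qquad\|R-I\|\le12\ell\e,\qquad\big||I_+|-|I_-|\big|\le8\ell^2\e .$$
\end{proposition}

\begin{proof}
Let $e_+=h(-i\pi)$ and $e_-=h(-L-i\pi)$, which are unit vectors. Put $n_\pm=n(e_\pm)$ and $\theta=|n_+-n_-|\le2$.

\smallskip
\noindent\textbf{Step 1.} \emph{We have $c\le2\e\theta$.}

Write $h=\varphi_1e_++\varphi_2Je_+$. The functions $\varphi_1,\varphi_2$ are holomorphic and bounded by $e^{-u/4}$, and $\varphi_1\varphi_2'-\varphi_1'\varphi_2=c\,\omega$. On $\partial S$ we have $|\varphi_2|=\frac12|n-n_+|$, and $|n_y|=2c|\omega|$ by \eqref{bdry}. So on the two boundary lines
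$$\tfrac12|n(s)-n_\pm|\le c\ell(2+|y|)\le3c\ell|s-1| .$$
The maximum principle for bounded holomorphic functions on a strip, applied to $\varphi_2/(s-1)$, gives
$$|\varphi_2(s)|\le(\tfrac12\theta+3c\ell)\,|s-1|\quad\hbox{ in }S .$$
By Cauchy's estimates on the disc $|s-s_1|\le\eta$,
$$c|\omega(s_1)|\le\tfrac2\eta\max|\varphi_1|\max|\varphi_2| ,$$
and therefore $c\le\e(\theta+6c\ell)$. The claim follows since $6\ell\e\le\frac12$. In particular $\theta>0$, $c\le4\e$ and $c\ell\le\frac13$.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $|m\cdot(n_+-n_-)|\le2c^2\ell^2$.}

On either boundary line let $f(y)=(h\,|\,e_\pm)$. For $|y|\le\pi$, \eqref{bdry} yields
$$|f'-i\beta f|=c|\omega|\,|(Jh\,|\,e_\pm)|=\tfrac12c|\omega|\,|n-n_\pm|\le c^2\ell|\omega| .$$
Since $\beta$ is real, $f(-\pi)=1$ and $f(\pi)=(Me_\pm\,|\,e_\pm)$, we obtain from \eqref{quat}
$$\big|m_0+i\,m\cdot n_\pm-e^{2\pi i\av\beta_\pm}\big|\le c^2\ell^2 .$$
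By \eqref{flux} and the assumption on $\rho$, the two exponentials are equal. The claim follows by subtraction.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

Integrating \eqref{bdry} we get $Rn_\pm-n_\pm=2cI_\pm$, so that $|m\times n_\pm|=c|I_\pm|\le c\ell$. Let $v=(n_+-n_-)/\theta$. By the previous steps,
$$|m\cdot v|\le4c\ell^2\e\le2\ell\e,\qquad|m\times v|\le\frac{2c\ell}{\theta}\le4\ell\e .$$
Thus $\|R-I\|=2|m|\le12\ell\e$. Finally, the reflection in the plane $v^\perp$ exchanges $n_+$ and $n_-$ and moves $m$ by $2|m\cdot v|$. Hence
$$c\,\big||I_+|-|I_-|\big|=\big||m\times n_+|-|m\times n_-|\big|\le2|m\cdot v|\le8c\ell^2\e .\qedhere$$
\end{proof}

We shall compute $I_\pm$ by moving the line of integration into $S$. Let $\psi$ be $2\pi i$-periodic and meromorphic near the rectangle $[x_1,x_2]\times[-\pi,\pi]\subset\overline S$, with no poles on its boundary. Since $q(x+i\pi)=Rq(x-i\pi)$ and $|q|\le\sqrt2$, the residue theorem gives
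\begin{equation}\label{shift}
\bigg|\int_{x=x_2}\!\!\psi q\,dy-\int_{x=x_1}\!\!\psi q\,dy-2\pi\sum\Res(\psi q)\bigg|\le\sqrt2\,\|R-I\|\int_{x_1}^{x_2}|\psi(x+i\pi)|\,dx .
\end{equation}

We close the section with a monotonicity property, obtained by the method of moving planes (\cite{gnn}, \cite{bn}).

\begin{lemma}\label{mov}
Let $0<Y<L$ and $\tau\geq2\sup|B|$. Assume that $u\geq\tau Y$ on the circle $x=-Y$. Then $u\geq\tau|x|$ for $-Y\le x\le0$, and
$$u_x\le-\tau,\qquad\mu_x\le0\qquad\hbox{ for }-Y/2\le x\le0 .$$
The symmetric statement holds at the other end of $\Sigma$.
\end{lemma}

\begin{proof}
The function $U=u+\tau x$ is strictly superharmonic, vanishes on $x=0$ and is nonnegative on $x=-Y$. So it is positive in between. It solves $-\Delta U=\Lambda e^U$, where $\Lambda=\lambda|\omega|^2e^{-\tau x}$ satisfies $\partial_x\log\Lambda=2\re B-\tau\le0$.

For $-Y/2<t<0$ let $W_t(x,y)=U(2t-x,y)-U(x,y)$ on $\{t<x<0\}$. As $\Lambda$ is nonincreasing in $x$, we have $-\Delta W_t\geq b_tW_t$ with $b_t\geq0$ bounded uniformly in $t$. Moreover $W_t=0$ on $x=t$ and $W_t>0$ on $x=0$. The maximum principle in sets of small measure gives $W_t\geq0$ for $t$ close to $0$. Whenever $W_t\geq0$, the strong maximum principle gives $W_t>0$, and the small-measure principle then gives $W_{t'}\geq0$ for $t'$ close to $t$. Hence $W_t\geq0$ for all $t\in(-Y/2,0)$. It follows that $U_x\le0$ for $x\geq-Y/2$, and so $\mu=\Lambda e^U$ is nonincreasing in $x$ there.
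\end{proof}

\section{A resonance argument: proof of Theorem \ref{th1}}

After a rotation, the domain of Theorem \ref{th1} is the image of $\Sigma$ under
\begin{equation}\label{mob}F(s)=\frac{z-a}{1-az},\qquad z=e^s,\end{equation}
for suitable $a\in(0,1)$ and $L>0$. As $r\to0$ we have $a\to|p|$ and $L\to+\infty$. The main step is the following quantitative statement.

\begin{proposition}\label{main}
There is an absolute constant $K$ with the following property. If $0<a\le\frac1{10}$ and $L\geq K\log\frac1a$, then \eqref{mf} has no solution in $F(\Sigma)$ with $\rho=8\pi k$, $k\geq2$.
\end{proposition}

For the map \eqref{mob} we have $\ell\le4\pi$ and
$$\omega=\frac{(1-a^2)z}{(1-az)^2},\qquad B=\frac{1+az}{1-az},\qquad\tfrac12e^x\le|\omega|\le2e^x,\qquad|B|\le\tfrac{11}9,\qquad\tfrac14B^2-\tfrac12B'=\tfrac14 .$$
Assume that $u$ is a solution with $\rho=8\pi k$, $k\geq2$, and set
$$Y=\frac L5,\qquad\tau=\frac32k+2,\qquad s_a=\log a .$$
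The point $s_a$ corresponds to the centre of the unit disc. We shall prove that, if $K$ is large enough,
\begin{enumerate}
\item[(P1)] $u\geq\tau|x|$ for $-Y\le x\le0$, and $u_x\le-\tau$, $\mu_x\le0$ for $-Y/2\le x\le0$;
\item[(P2)] $|\nabla u|\,e^{-u/2}\geq a^{6k}$ at the point $s_a$;
\item[(P3)] $|\nabla u|\,e^{-u/2}\le Ce^{-kY/10}$ at the point $s_a$.
\end{enumerate}
Properties (P2) and (P3) imply $Y\le60\log\frac1a+C$, which is false for large $K$. This will prove Proposition \ref{main}.

\subsection{Proof of (P1)}
Let $P=V+\frac14$ and $E_1=\re\av P=E+\frac14$. On a circle $|z|=t\le1$ we have $\re B=1+2\sum_{j\geq1}(at)^j\cos jy$, so that $\av{(\re B)^2}\le1+\frac2{99}$. Lemma \ref{dil} gives
\begin{equation}\label{E1}E_1\geq\frac{k^2}4-\frac1{198}\geq0.99\,\frac{k^2}4,\qquad1+\av{\beta^2}_\pm+\av\mu_\pm\le CE_1 .\end{equation}
Expand $P=\sum_jP_je^{js}$. By \eqref{Vb} and \eqref{E1}, the $j$-th Fourier coefficient of $P$ on either boundary circle is at most $C(1+|j|)E_1$ in modulus. We use the outer circle for $j>0$ and the inner one for $j<0$, and find
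$$|P-P_0|\le CE_1e^{-d}\quad\hbox{ where }d\geq1 .$$
Hence there is an absolute constant $X\geq1$ such that
$$\re P\geq0.9\,E_1\geq\frac{\kappa^2}4\quad\hbox{ where }d\geq X,\qquad\kappa:=0.9\,k .$$

By \eqref{ode}, the map $\tilde h=\omega^{-1/2}h$ solves $\tilde h''=P\tilde h$. So the periodic function $\phi=|\tilde h|^2=|h|^2/|\omega|$ satisfies $\phi_{ss}=P\phi$. Its mean $\Theta(x)=\av\phi$ then satisfies
$$\Theta''=4\av{\phi\re P}\geq\kappa^2\Theta\quad\hbox{ on }[-L+X,-X].$$
Since $|h|\le1$, we also have $\Theta(x)\le2e^{-x}$. By comparison, on the same interval,
$$\Theta(x)\le2e^Xe^{\kappa(x+X)}+2e^{L-X}e^{-\kappa(x+L-X)},$$
and consequently
$$\av{|h|^2}\le4e^{(\kappa+1)(x+X)}+4e^{-(\kappa-1)(x+L-X)} .$$
As $k\geq2$, we have $\kappa+1\le\frac72(\kappa-1)$. Recalling that $L=5Y$, we deduce
$$\av{|h|^2}\le8e^{-(\kappa+1)(Y-1-X)}\quad\hbox{ for }|x+Y|\le1 .$$
The function $|h|^2$ is subharmonic. Averaging over unit discs, we get $e^{-u/2}\le32e^{-(\kappa+1)(Y-1-X)}$ on $x=-Y$. Therefore, on this circle,
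$$u\geq(1.8\,k+2)(Y-1-X)-7\geq\tau Y$$
as soon as $Y$ exceeds an absolute constant. Since $\tau\geq5>2\sup|B|$, Lemma \ref{mov} gives (P1).

\subsection{Proof of (P2)}
For large $K$ we have $\log a\geq-Y/2+2$. By (P1), the function $x\mapsto\int\mu(x,y)\,dy$ is nonincreasing on $[-Y/2,0]$. Its integral is at most $\rho$, and so
$$\int_{-\pi}^\pi\mu(x',y)\,dy\le\rho\quad\hbox{ for }|x'-\log a|\le1 .$$
We have $|a-e^{x'}|\geq\frac a2\min\{1,|x'-\log a|\}$. Thus \eqref{G1} yields
$$G(s_a,s')\le\frac1{2\pi}\Big(\log\frac2a+\log^+\frac1{|x'-\log a|}\Big).$$
By Green's representation formula,
$$u(s_a)\le\frac\rho{2\pi}\Big(\log\frac2a+2\Big)=4k\log\frac{2e^2}a\le12k\log\frac1a .$$
Since $|\nabla u(s_a)|\geq\tau\geq1$ by (P1), property (P2) follows.

\subsection{Proof of (P3)}
We apply Proposition \ref{res} with $s_1=-Y+1$ and $\eta=1$. Since $\frac\tau4-1\geq\frac k8$, (P1) gives
$$\e\le(Y+1)\,e^{Y-\tau(Y-2)/4}\le(Y+1)\,e^2e^{-k(Y-2)/8}\le e^{-kY/10}$$
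for large $Y$. Using (P1) once more on the circle $x=-Y$, we obtain
\begin{equation}\label{small}
\|R-I\|+\big||I_+|-|I_-|\big|+\max_{x=-Y}|q|\le Ce^{-kY/10}.
\end{equation}

On the inner circle $\bar z=e^{-2L}/z$. So $\bar\omega$ coincides there with
$$\psi_-(s)=\frac{(1-a^2)\,e^{-2L-s}}{(1-ae^{-2L-s})^2}.$$
This function is holomorphic for $x\geq-L$ and bounded there by $2e^{-2L-x}$. We use \eqref{shift} on $[-L,-Y]\times[-\pi,\pi]$, together with \eqref{small}, and get $|I_-|\le Ce^{-kY/10}$. By \eqref{small} again,
\begin{equation}\label{Iplus}|I_+|\le Ce^{-kY/10}.\end{equation}

On the outer circle $\bar\omega$ coincides with
$$\psi_+(s)=\frac{(1-a^2)z}{(z-a)^2}=\frac{1-a^2}{4a\sinh^2\frac{s-s_a}2}.$$
In the rectangle $[-Y,0]\times[-\pi,\pi]$ this function has one pole, a double pole at $s_a$, and
$$\Res_{s_a}(\psi_+q)=\frac{1-a^2}a\,q'(s_a).$$
Moreover $\int_\R|\psi_+(x+i\pi)|\,dx\le1/a$, and $|\psi_+|\le1$ on $x=-Y$ because $e^{-Y}\le a^2/4$ for large $K$. Thus \eqref{shift} and \eqref{small} give
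$$\Big|I_+-2\pi\frac{1-a^2}a\im q'(s_a)\Big|\le\frac Ca\,e^{-kY/10}.$$
Together with \eqref{Iplus}, this shows that $|\im q'(s_a)|\le Ce^{-kY/10}$. On the other hand, by \eqref{qprime} and the orthogonality of $\re q$, $\im q$, $n$,
$$|\im q'|\geq|\im(u_sq)|=|u_s|\,e^{-u/2}=\tfrac12|\nabla u|\,e^{-u/2}.$$
This proves (P3), and with it Proposition \ref{main}.

\subsection{Conclusion}
By \eqref{CL} and Proposition \ref{main}, it remains to exclude $\rho=8\pi$. Write the Green's function of $\Omega$ as $\frac1{2\pi}\log\frac1{|w-\xi|}+H(w,\xi)$. Bartolucci and Lin (\cite{bl}) proved that, in any smooth bounded planar domain, \eqref{mf} is solvable for $\rho=8\pi$ if and only if $D(\xi)>0$ at some maximum point $\xi$ of the Robin function $H(\xi,\xi)$. Here
$$D(\xi)=\lim_{t\to0}\int_{\Omega\setminus B_t(\xi)}\frac{e^{8\pi(H(w,\xi)-H(\xi,\xi))}-1}{|w-\xi|^4}\,dw-\int_{\R^2\setminus\Omega}\frac{dw}{|w-\xi|^4}.$$

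Let $H_r$ be the regular part for $B_1(0)\setminus\overline{B_r(p)}$ and $H_0$ the one for $B_1(0)$. Then $H_r\le H_0$. Since a point has zero capacity, $H_r\to H_0$ smoothly on compact subsets of $(B_1(0)\setminus\{p\})^2$ as $r\to0$. We have $H_0(\xi,\xi)=\frac1{2\pi}\log(1-|\xi|^2)$ and $p\neq0$, so any maximum points $\xi_r$ of the Robin functions tend to $0$.

Consider the harmonic functions $f_r=8\pi\big(H_r(\cdot,\xi_r)-H_r(\xi_r,\xi_r)\big)$. They are uniformly bounded from above and, as $H_0(\cdot,0)=0$, they tend to zero smoothly on compact subsets of $B_1(0)\setminus\{p\}$. They vanish at $\xi_r$ together with their gradient, and have zero mean on small circles centred at $\xi_r$. Writing $e^{f_r}-1=f_r+O(f_r^2)$ near $\xi_r$, we see that the first term in $D(\xi_r)$ tends to $0$. The second integral tends to $\pi$. Hence $D(\xi_r)<0$ for small $r$, and Theorem \ref{th1} is proved. \qed

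\section{Domains of arbitrary modulus: proof of Theorem \ref{th2}}

Let $F_0:\Sigma\to\Omega_0$ be conformal. The partial sums of its Laurent series in $e^s$ converge in $C^\infty(\overline\Sigma)$, and embeddings form an open set. So we may assume that $F_0$ is a Laurent polynomial in $e^s$. Define
$$\chi(\xi)=e^{-1/\sqrt\xi},\qquad a_j=\int_0^{L/3}\chi(\xi)e^{-j\xi}\,d\xi,\qquad F=F_0+t\sum_{j\geq1}\frac{a_j}j\,e^{js}.$$
The numbers $a_j$ decay faster than any power of $j$. For small $t>0$, $F$ is therefore a smooth embedding of $\overline\Sigma$, and $F\to F_0$ in $C^\infty(\overline\Sigma)$ as $t\to0$. We fix such a $t$ and put $\Omega=F(\Sigma)$. The function
\begin{equation}\label{om}\omega(s)=F_0'(s)+t\int_0^{L/3}\frac{\chi(\xi)}{e^{\xi-s}-1}\,d\xi\end{equation}
is holomorphic in the whole half-plane $x<0$.

Suppose, by contradiction, that there are solutions $u$ with $\rho=8\pi k$ for arbitrarily large $k$. All statements below refer to large $k$ in this sequence.

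\subsection{A priori estimates}

\begin{lemma}\label{low}
We have $u\geq\gamma k\,d$ in $\Sigma$. Moreover $u_x\le0$ and $\int\mu(x,y)\,dy\le Ck$ for $x\geq-L/8$.
\end{lemma}

\begin{proof}
Since $|h|\le1$, Cauchy's estimates and \eqref{ode} give $|V|e^{-u/4}\le C$ where $d\geq L/8$. The function $\log|V|$ is subharmonic. Averaging over discs of a fixed radius, we find
$$\max_{x=-L/2}\log|V|\le C+C\int_\Sigma u .$$
By Lemma \ref{dil} the left-hand side tends to $+\infty$ with $k$. Since
$$\int_\Sigma u=\frac12\int_\Sigma\mu\,|x|(L+x)\le\frac L2\int_\Sigma\mu\,d,$$
it follows from \eqref{G3} that $u\geq2d\sup|B|$ for large $k$.

We may thus apply Lemma \ref{mov} at both ends of $\Sigma$, with $Y=L/2$. It shows that $u_x\le0$ for $x\geq-L/4$, and that $\mu$ is a nondecreasing function of $d$ along each horizontal segment of $\{d\le L/4\}$. Hence $\int\mu\,dy\le8\rho/L$ where $d\le L/8$, and at least half of the mass lies in $\{d\geq L/8\}$. Then $\int_\Sigma\mu\,d\geq\gamma k$, and we conclude by \eqref{G3}.
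\end{proof}

By Lemma \ref{low}, Proposition \ref{res} applies with $s_1=-L/2$, $\eta=\min\{1,L/4\}$ and $\e\le Ce^{-\gamma k}$. Therefore
\begin{equation}\label{small2}
c+\|R-I\|+\big||I_+|-|I_-|\big|+\max_{x=-L/2}|q|\le Ce^{-\gamma k}.
\end{equation}

\begin{lemma}\label{prof}
There is $\nu\in[\gamma k,Ck]$ such that, uniformly for $0\le\xi\le k^{-3/5}$,
$$q(-\xi)=q(0)\,e^{-\nu\xi}(1+o(1))+O(e^{-\gamma k})\quad\hbox{ as }k\to\infty .$$
\end{lemma}

\begin{proof}
By \eqref{G2} and Lemma \ref{low}, we have $u\le Ck|x|\log\frac1{|x|}$ for small $|x|$. Also $\lambda=8c^2\le Ce^{-\gamma k}$ by \eqref{small2}. So there is $\delta>0$, independent of $k$, such that $u\le Ck$ and $\mu\le Ce^{-\gamma k}$ for $x\geq-\delta$.

Write $u=u_1+u_2$, where $u_1$ is the Green potential of the restriction of $\mu$ to $\{x>-\delta\}$. Then $|\nabla u_1|\le Ce^{-\gamma k}$. The function $u_2$ is harmonic for $x>-\delta$, vanishes on $x=0$ and satisfies $0\le u_2\le Ck$ for $x\geq-\delta$. Hence its first and second derivatives are $O(k)$ for $x\geq-\delta/2$. The real number $\nu=-u_s(0)=-\frac12u_x(0)$ belongs to $[\gamma k,Ck]$ by these bounds and Lemma \ref{low}, and
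$$u_s(-\xi)=-\nu+O(k\xi+e^{-\gamma k}) .$$
We now integrate \eqref{qprime} along the real axis. As $\re u_s=\frac12u_x\le0$, we obtain
$$q(-\xi)=q(0)\exp\Big(\int_0^\xi u_s(-\xi')\,d\xi'\Big)+O(c).$$
The lemma follows because $k\xi^2\le k^{-1/5}$.
\end{proof}

\subsection{The boundary integrals}
On the inner circle $\bar\omega$ coincides with $\overline{\omega(-2L-\bar s)}$, which is holomorphic for $x>-2L$. We use \eqref{shift} on $[-L,-L/2]\times[-\pi,\pi]$, together with \eqref{small2}, and get $|I_-|\le Ce^{-\gamma k}$. By \eqref{small2} again,
\begin{equation}\label{up}|I_+|\le Ce^{-\gamma k}.\end{equation}

On the outer circle, \eqref{om} gives
$$\bar\omega(s)=\overline{F_0'(-\bar s)}+t\int_0^{L/3}\frac{\chi(\xi)}{e^{\xi+s}-1}\,d\xi .$$
The first term is entire. For $0<\xi\le L/3$, the function $1/(e^{\xi+s}-1)$ has exactly one pole in $[-L/2,0]\times[-\pi,\pi]$, at $s=-\xi$, with residue $1$. It is bounded, uniformly in $\xi$, on the left side and on the horizontal sides of this rectangle. By Fubini's theorem, \eqref{shift} and \eqref{small2},
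$$I_+=2\pi t\,\im\int_0^{L/3}\chi(\xi)\,q(-\xi)\,d\xi+O(e^{-\gamma k}).$$
By Lemma \ref{low}, the range $\xi\geq k^{-3/5}$ contributes at most $Ce^{-\gamma k^{2/5}}$. In the remaining range we use Lemma \ref{prof} and the fact that $|\im q(0)|=1$. This yields
$$|I_+|\geq2\pi t\,(1-o(1))\int_0^{k^{-3/5}}\chi(\xi)e^{-\nu\xi}\,d\xi-Ce^{-\gamma k^{2/5}}.$$
Restricting the integral to $k^{-2/3}\le\xi\le2k^{-2/3}$, we see that it is at least $e^{-Ck^{1/3}}$. Hence $|I_+|\geq e^{-Ck^{1/3}}$ for large $k$. This contradicts \eqref{up}, and Theorem \ref{th2} is proved. \qed

\appendix
\section{Some estimates for the Green's function}

Let $G(s,s')$ be the Dirichlet Green's function of $-\Delta$ on $\Sigma$, with $s=x+iy$ and $s'=x'+iy'$. The map $s\mapsto e^s$ sends $\Sigma$ conformally into the unit disc. We compare $G$ with the Green's function of the disc and use the inequality
$$\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|\geq\frac{\big||z|-|\zeta|\big|}{1-|z||\zeta|}.$$
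This gives, for every $L$,
\begin{equation}\label{G1}
G(s,s')\le\frac1{2\pi}\log\frac{1-e^{x+x'}}{|e^x-e^{x'}|}.
\end{equation}
Now $1-e^{x+x'}\le|e^x-e^{x'}|+2|x|$ and $|e^x-e^{x'}|\geq e^{-L}|x-x'|$. Hence
\begin{equation}\label{G2}
G(s,s')\le\frac1{2\pi}\log\Big(1+\frac{2e^L|x|}{|x-x'|}\Big).
\end{equation}
Finally, the uniform Hopf lemma (\cite[Lemma 3.2]{bc}), applied in the annulus $\{e^{-L}<|z|<1\}$, provides $\gamma=\gamma(L)>0$ such that
\begin{equation}\label{G3}
u(s)\geq\gamma\,d(s)\int_\Sigma\mu\,d
\end{equation}
whenever $-\Delta u=\mu\geq0$ in $\Sigma$, $\mu$ is bounded and $u=0$ on $\partial\Sigma$.

\end{document}
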